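\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{\mathrm{BMO}}

\begin{document}

\title{A short proof of Aronson's estimate for\\ singular divergence-free drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the parabolic operator $\nabla\cdot(A\nabla)-\partial_t$ on $\R^n$,
where the symmetric part of $A(x,t)$ is uniformly elliptic and the
skew-symmetric part belongs to $L^\infty_t(\BMO_x)$. This covers
divergence-free drifts in $L^\infty_t(\BMO_x^{-1})$. Z. Qian and G. Xi proved
that the fundamental solution has two-sided Gaussian bounds. We give a short
proof of their theorem. The upper bound follows from Nash's $L^2$ decay by one
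weighted energy estimate. The lower bound follows, at all distances at once,
from one logarithmic estimate and Jensen's inequality. Neither argument uses
Hardy spaces, compensated compactness, iteration or chaining.
\end{abstract}

\section{Introduction}

The velocity $V$ of a viscous incompressible fluid satisfies the
Navier--Stokes equations
\[
(\partial_t-\nu\Delta+V\cdot\nabla)V=-\nabla P,\qquad \nabla\cdot V=0,
\]
and the operator on the left also governs the vorticity and any passive scalar
carried by the flow. Little regularity is known for $V$, so one wants estimates
for this operator which depend on $V$ only through a weak, scale invariant norm.

Incompressibility makes such estimates possible. If we write
$V^j=-\sum_i\partial_i b^{ij}$ with a skew-symmetric matrix $b$, then
$\nu\Delta-V\cdot\nabla=\nabla\cdot((\nu I+b)\nabla)$, and the critical
condition $V\in L^\infty_t(\BMO^{-1}_x)$ means that $b$ can be chosen in
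$L^\infty_t(\BMO_x)$. This leads to the equation
\begin{equation}\label{eq:pde}
\partial_t u=\nabla\cdot(A\nabla u)
=\sum_{i,j=1}^n\partial_i\big(A^{ij}(x,t)\,\partial_j u\big),
\end{equation}
where the skew-symmetric part of $A$ is controlled only in BMO. Z. Qian and
G. Xi \cite{QX} showed that its fundamental solution satisfies Aronson's
estimate. The purpose of this paper is to give a simpler proof.

Section 2 states the theorem and compares our argument with earlier ones.
Section 3 contains an elementary estimate for the skew-symmetric part, and
Section 4 proves the theorem. Section 5, on which that proof does not depend,
carries the result over to measurable coefficients.

\section{Aronson's estimate in the non-symmetric case}

We first fix the setting. Write $A=a+b$ on $\R^n\times[0,\infty)$, with $a$
symmetric and $b$ skew-symmetric. We assume that, for some $\lambda>0$,
\begin{equation}\label{eq:hyp}
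\lambda I\le a(x,t)\le\lambda^{-1}I,\qquad
\|b\|_{L^\infty(\BMO)}=\sup_{t\ge0}\|b(\cdot,t)\|_{\BMO}<\infty,
\end{equation}
where $\|b\|_{\BMO}^2=\sum_{i<j}\|b^{ij}\|_{\BMO}^2$.

As in \cite{QX}, the estimate is stated for \emph{regular} $A$, meaning that
$A$ is smooth and is bounded together with each of its derivatives. Then
\eqref{eq:pde} has a smooth positive fundamental solution
$\varGamma(x,t;\xi,\tau)$ with the following classical properties (see
\cite[Chapter 1]{Fr} and \cite[Chapter IV, \S\S11--14]{LSU}). Integrals with no
indicated domain are over $\R^n$.

\medskip
1) $\varGamma$ is a probability density both in $x$ and in $\xi$, and
\begin{equation}\label{eq:CK}
\varGamma(x,t;\xi,\tau)=\int\varGamma(x,t;y,s)\,\varGamma(y,s;\xi,\tau)\,dy,
\qquad \tau<s<t.
\end{equation}

2) \emph{Scaling.} For $r>0$, $z\in\R^n$ and $s\ge0$, the matrix
$A(z+rx,s+r^2t)$ has the fundamental solution
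$r^n\varGamma(z+rx,s+r^2t;z+r\xi,s+r^2\tau)$.

3) \emph{Time reversal.} On $[0,T]$, the matrix $A^{\top}(x,T-t)$ has the
fundamental solution $\varGamma(\xi,T-\tau;x,T-t)$.

4) For every $T$ there is $K$, depending on $T$ and on bounds for $A$ and its
derivatives, such that for $0\le\tau<t\le T$ and $j=0,1,2$,
\begin{equation}\label{eq:qual}
|\nabla_x^j\varGamma(x,t;\xi,\tau)|\le\frac{K}{(t-\tau)^{(n+j)/2}}
\exp\Big[-\frac{|x-\xi|^2}{K(t-\tau)}\Big].
\end{equation}

The transformations in 2) and 3) preserve the bounds \eqref{eq:hyp}. All our
arguments take place on bounded time intervals, so they apply to the reversed
matrix as well. Property 4) is used only qualitatively, in particular to justify
differentiating under the integral sign and integrating by parts. The constant
$K$ never enters our estimates.

The following is the main theorem of \cite{QX} (Theorem 2.1 there).

\begin{theorem}\label{thm:main}
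Let $A$ be regular and satisfy \eqref{eq:hyp}. Then, for all
$0\le\tau<t$ and $x,\xi\in\R^n$,
\begin{equation}\label{eq:aronson}
\frac{1}{M(t-\tau)^{n/2}}\exp\Big[-\frac{M|x-\xi|^2}{t-\tau}\Big]
\le\varGamma(x,t;\xi,\tau)\le
\frac{M}{(t-\tau)^{n/2}}\exp\Big[-\frac{|x-\xi|^2}{M(t-\tau)}\Big],
\end{equation}
where $M$ depends only on $n$, $\lambda$ and $\|b\|_{L^\infty(\BMO)}$.
\end{theorem}

For $b=0$ this estimate is due to D. G. Aronson \cite{Ar}. E. B. Fabes and
D. W. Stroock \cite{FS} derived it from the ideas of J. Nash \cite{Na} and the
exponential weights of E. B. Davies \cite{Da}. H. Osada \cite{Os} proved it with
a constant depending on $\|b\|_\infty$. For $b\in L^\infty(\BMO)$, G. Seregin,
L. Silvestre, V. \v{S}ver\'ak and A. Zlato\v{s} \cite{SSSZ} obtained the Harnack
inequality by Moser's method.

The proof in \cite{QX} follows the scheme of Fabes and Stroock. The upper bound
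comes from an iteration over weighted $L^p$ norms. The lower bound comes from a
level set estimate, a Riccati inequality for Nash's logarithmic average, and a
chain of balls. The matrix $b$ is handled by $\mathcal H^1$--BMO duality,
together with the div-curl theorem \cite{CLMS} and a Hardy space estimate for
$f\nabla f$. The latter estimate is also used by H. Dong and S. Kim \cite{DK},
who prove the upper bound for systems with a local boundedness property, and by
D. Kinzebulatov and Yu. A. Sem\"enov \cite{KS}, who treat more general drifts by
Moser's iteration and a refinement of Nash's method. Recently J. Feng and
G. Zhao \cite{FZ} proved a lower bound of Varadhan type for $a=I$, using the
moving Gaussian averages of J. R. Norris \cite{No}. For BMO coefficients their
argument still uses the div-curl estimate, level sets and the Riccati inequality.

Our proof makes three changes to this scheme.

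(i) We split $b$ into a Lipschitz part and a remainder which multiplies $H^1$
into $L^2$. This replaces both Hardy space estimates and the duality theorem.
The local use of the John--Nirenberg and H\"older inequalities is in the spirit
of \cite{SSSZ}, and localization at an optimized scale also appears in \cite{FZ}.

(ii) We replace Davies' weight $e^{\alpha\cdot x}$ by
$e^{\alpha\cdot x/\sqrt t}$. The time derivative of the weight lets us close the
estimate in $L^2$, with no iteration. The reduction of the upper bound to a
weighted $L^2$ bound is as in A. Grigor'yan \cite{Gr}, who obtains the latter
through a sequence of radii and times. Weighted energy estimates in self-similar
variables are familiar from the vorticity equation, see \cite{GW}. The
Phragm\'en--Lindel\"of method of T. Coulhon and A. Sikora \cite{CS} also avoids
iteration, but it needs analyticity in time, which is not available here.

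(iii) We keep Nash's logarithmic average, and move its Gaussian as in
\cite{No,FZ}. We then compare it directly with the averages of the same
logarithm against the forward and backward kernels. This removes the level sets
and the Riccati inequality as well as the chaining.

\medskip
It is well known that Gaussian bounds imply Nash's continuity theorem
\cite{Na,FS}. We need this only in Section 5, where a proof is included.

\begin{theorem}\label{thm:holder}
In the setting of Theorem \ref{thm:main}, there are $\kappa\in(0,1)$ and $C$,
depending only on $n$ and $M$, such that for $\tau<t\le t'$ and all $x,x',\xi$,
\[
|\varGamma(x,t;\xi,\tau)-\varGamma(x',t';\xi,\tau)|
\le C\,\frac{\big(|x-x'|+\sqrt{t'-t}\,\big)^\kappa}{(t-\tau)^{(n+\kappa)/2}}.
\]
By time reversal, the corresponding estimate holds in $(\xi,\tau)$.
\end{theorem}

\section{Some technical facts}

In this section $C$ depends only on $n$. Recall that
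$\|g\|_{\BMO}=\sup_B|B|^{-1}\int_B|g-g_B|$, where $B$ runs over all balls and
$g_B$ is the mean of $g$ on $B$. The proof of Theorem \ref{thm:main} uses four
textbook inequalities. The first two are the John--Nirenberg inequality
\cite{JN} and the Sobolev inequality, which we need only for balls $B$ of radius
$1$ or $2$:
\begin{equation}\label{eq:JNS}
\|g-g_B\|_{L^{n+2}(B)}\le C\|g\|_{\BMO},\qquad
\|f\|_{L^{2+4/n}(B)}\le C\|f\|_{H^1(B)}.
\end{equation}
The other two, both found in \cite{Na}, are Nash's inequality
\begin{equation}\label{eq:nash}
\|f\|_2^{2+4/n}\le C\|\nabla f\|_2^2\,\|f\|_1^{4/n},\qquad f\in L^1\cap H^1,
\end{equation}
and the Poincar\'e inequality for a Gaussian density $\rho$ with covariance
$\sigma^2I$ and a Lipschitz function $w$:
\begin{equation}\label{eq:poincare}
\int\Big(w-\int w\rho\Big)^2\rho\le\sigma^2\int|\nabla w|^2\rho.
\end{equation}

Fix a non-negative $\Phi\in C_0^\infty(B(0,1))$ with $\int\Phi=1$.

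\begin{lemma}\label{lem:split}
Let $g\in\BMO$, $g_0=\Phi*g$ and $g_1=g-g_0$. Then, for all $f\in H^1(\R^n)$,
\[
\|\nabla g_0\|_\infty\le C\|g\|_{\BMO},\qquad
\|g_1f\|_2\le C\|g\|_{\BMO}\|f\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Let $B=B(z,1)$ and $B'=B(z,2)$. Subtracting a constant from $g$ changes neither
$\nabla g_0$ nor $g_1$, and their values on $B$ involve $g$ only on $B'$. Hence
\[
|\nabla g_0(z)|+\|g_1\|_{L^{n+2}(B)}\le C\|g-g_{B'}\|_{L^{n+2}(B')}
\le C\|g\|_{\BMO}.
\]
This gives the first claim. By H\"older's inequality and \eqref{eq:JNS},
\[
\int_B g_1^2f^2\le\|g_1\|_{L^{n+2}(B)}^2\|f\|_{L^{2+4/n}(B)}^2
\le C\|g\|_{\BMO}^2\int_B\big(f^2+|\nabla f|^2\big).
\]
Integration over $z\in\R^n$ gives the second claim.
\end{proof}

\begin{proposition}\label{prop:skew}
Let $b=b(x)$ be bounded and skew-symmetric, let $f\in H^2(\R^n)$, and let
$w\in C^2(\R^n)$ have bounded first and second derivatives. Then
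$J=\int\langle\nabla(f^2),b\nabla w\rangle$ satisfies
\begin{align}
|J|&\le C\|b\|_{\BMO}\,\|\nabla w\|_\infty\,\|f\|_2\,\|\nabla f\|_2,
\label{eq:skew1}\\
|J|&\le C\|b\|_{\BMO}\,\|f\|_{H^2}\,\|f\nabla w\|_2.\label{eq:skew2}
\end{align}
\end{proposition}

\begin{proof}
Split $b=b_0+b_1$ entrywise as in the lemma, and integrate by parts in the term
containing $b_0$. Since $\sum_{i,j}b_0^{ij}\partial_i\partial_jw=0$ by
skew-symmetry,
\[
J=\sum_{i,j}\int\big(2\,b_1^{ij}\,\partial_if-f\,\partial_ib_0^{ij}\big)\,
f\,\partial_jw.
\]
Now use the Cauchy--Schwarz inequality and the bound for $\nabla b_0$. If we
apply the lemma to $b_1^{ij}\partial_if$, we get \eqref{eq:skew2}. If we apply
it to $b_1^{ij}f$, we get the case $r=1$ of
\[
|J|\le C\|b\|_{\BMO}\|\nabla w\|_\infty
\big(r^{-1}\|f\|_2^2+r\|\nabla f\|_2^2\big).
\]
The case of any $r>0$ follows on replacing $b,f,w$ by
$b(r\,\cdot),f(r\,\cdot),w(r\,\cdot)$, which does not change the BMO norm. For
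$f\ne0$, the choice $r=\|f\|_2/\|\nabla f\|_2$ gives \eqref{eq:skew1}.
\end{proof}

\section{Proof of Aronson's estimate}

From now on $C$ and $C_1$ denote positive constants depending only on $n$,
$\lambda$ and $\|b\|_{L^\infty(\BMO)}$. The value of $C$ may change from line to
line.

\subsection{The upper bound}

\begin{lemma}\label{lem:weighted}
For all $\alpha,\xi\in\R^n$,
\[
\int e^{2\alpha\cdot(y-\xi)}\,\varGamma(y,1;\xi,0)^2\,dy\le Ce^{C|\alpha|^2}.
\]
\end{lemma}

\begin{proof}
We may take $\xi=0$. Let $u(y,t)=\varGamma(y,t;0,0)$. We start with Nash's
argument. Since $\langle\nabla u,b\nabla u\rangle=0$ and $\|u\|_1=1$,
inequality \eqref{eq:nash} gives
\[
\frac{d}{dt}\|u\|_2^2\le-2\lambda\|\nabla u\|_2^2\le-C^{-1}\|u\|_2^{2+4/n}.
\]
Thus $\frac{d}{dt}\|u\|_2^{-4/n}\ge C^{-1}$, and so
\begin{equation}\label{eq:decay}
\|u(\cdot,t)\|_2^2\le Ct^{-n/2}.
\end{equation}

Now set
\[
\psi(y,t)=\frac{\alpha\cdot y}{\sqrt t},\qquad f=e^\psi u,\qquad
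E(t)=\int f^2\,dy.
\]
Using $\partial_t\psi=-\psi/(2t)$ and equation \eqref{eq:pde}, we find
\begin{align*}
E'+\frac1t\int\psi f^2
&=-2\int\langle\nabla f+f\nabla\psi,\,A(\nabla f-f\nabla\psi)\rangle\\
&=-2\int\langle\nabla f,a\nabla f\rangle
+2\int f^2\langle\nabla\psi,a\nabla\psi\rangle
+2\int\langle\nabla(f^2),b\nabla\psi\rangle\\
&\le-2\lambda\|\nabla f\|_2^2+\frac{2|\alpha|^2}{\lambda t}E
+\frac{C|\alpha|}{\sqrt t}\sqrt E\,\|\nabla f\|_2
\;\le\;\frac{C_1|\alpha|^2}{t}E,
\end{align*}
by \eqref{eq:skew1} and Young's inequality. Put $k=n+C_1|\alpha|^2$. Since
$s\le e^{2s}$ for every real $s$, we have $(k-\psi)e^{2\psi}\le e^{2k}$
everywhere. This removes the weight, and \eqref{eq:decay} applies:
\[
(t^nE)'\le t^{n-1}\int(k-\psi)e^{2\psi}u^2
\le e^{2k}\,t^{n-1}\|u\|_2^2\le Ce^{2k}\,t^{n/2-1}.
\]
For fixed $A$ and $\alpha$, \eqref{eq:qual} shows that $E(t)=O(t^{-n/2})$, so
$t^nE(t)\to0$ as $t\downarrow0$. Integration over $(0,1)$ gives
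$E(1)\le Ce^{2k}$, as required.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:aronson}]
By scaling we may take $\tau=0$ and $t=2$. By \eqref{eq:CK},
\[
e^{\alpha\cdot(x-\xi)}\varGamma(x,2;\xi,0)
=\int\big[e^{-\alpha\cdot(y-x)}\varGamma(x,2;y,1)\big]
\big[e^{\alpha\cdot(y-\xi)}\varGamma(y,1;\xi,0)\big]\,dy.
\]
Lemma \ref{lem:weighted} bounds the $L^2$ norm of the second factor and, after
time reversal, that of the first. Hence
$\varGamma(x,2;\xi,0)\le Ce^{C|\alpha|^2-\alpha\cdot(x-\xi)}$. The choice
$\alpha=(x-\xi)/(2C)$ gives $\varGamma(x,2;\xi,0)\le Ce^{-|x-\xi|^2/(4C)}$.
\end{proof}

\subsection{The lower bound}

By scaling it suffices to estimate $p=\varGamma(x,5;\xi,0)$, for arbitrary
$x,\xi\in\R^n$. For $1\le t\le4$ let
\[
u(y,t)=\varGamma(y,t;\xi,0),\qquad v(y,t)=\varGamma(x,5;y,t).
\]
These are probability densities in $y$, and $\int uv\,dy=p$ by \eqref{eq:CK}.
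By the upper bound there is a centred Gaussian density $\mu$, with covariance
$\sigma^2I$ depending only on $n$, $\lambda$ and $\|b\|_{L^\infty(\BMO)}$, such
that $u\le C\mu(\cdot-\xi)$ and $v\le C\mu(\cdot-x)$ for $1\le t\le4$.

Let $z(t)$ equal $\xi$ on $[1,2]$, equal $x$ on $[3,4]$, and be affine on
$[2,3]$. Put $\rho(y,t)=\mu(y-z(t))$, so that
\begin{equation}\label{eq:dom}
u\le C\rho\quad\text{for }t\in[1,2],\qquad
v\le C\rho\quad\text{for }t\in[3,4].
\end{equation}
Finally define
\[
w=\ln(u+p),\qquad G(t)=\int w\rho\,dy,\qquad
D(t)=\Big(\int|\nabla w|^2\rho\,dy\Big)^{1/2}.
\]
Since $p>0$, \eqref{eq:qual} shows that $w$, $\nabla w$, $\nabla^2w$ and
$\partial_tw$ are bounded on $\R^n\times[1,4]$. So $D$ is bounded, and $G$ is
continuous and piecewise $C^1$.

\begin{lemma}\label{lem:G}
We have
\begin{align}
G'&\ge\lambda D^2-(C+|x-\xi|)D&&\text{on }[1,4]\setminus\{2,3\},\label{eq:G1}\\
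G&\ge-C-CD&&\text{on }[1,2],\label{eq:G2}\\
G&\le\ln(2p)+CD&&\text{on }[3,4].\label{eq:G3}
\end{align}
\end{lemma}

\begin{proof}
As $u+p$ solves \eqref{eq:pde}, we have
$\partial_tw=\nabla\cdot(A\nabla w)+\langle\nabla w,a\nabla w\rangle$. Also
$\partial_t\rho=-\langle z',\nabla\rho\rangle$. Integration by parts gives
\[
G'=\int\langle\nabla w,a\nabla w\rangle\rho
-\int\langle\nabla\rho,a\nabla w\rangle
-\int\langle\nabla\rho,b\nabla w\rangle
+\int\langle z',\nabla w\rangle\rho.
\]
The first term is at least $\lambda D^2$. In absolute value, the second is at
most $2\lambda^{-1}\|\nabla\sqrt\mu\|_2D$ and the fourth is at most $|x-\xi|D$,
by the Cauchy--Schwarz inequality. The third is at most $C\|\sqrt\mu\|_{H^2}D$
in absolute value, by \eqref{eq:skew2} with $f=\sqrt\rho$. This proves
\eqref{eq:G1}.

If $h$ is any probability density with $h\le C\rho$, then by
\eqref{eq:poincare}
\[
\Big|G-\int wh\Big|\le\int|w-G|\,h\le C\int|w-G|\,\rho\le CD.
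\]
By \eqref{eq:dom} we may take $h=u$ on $[1,2]$. Since $s\ln s\ge-\sqrt s$ for
$s>0$,
\[
\int wu\ge\int u\ln u\ge-\int\sqrt u\ge-C\int\sqrt\mu,
\]
which proves \eqref{eq:G2}. On $[3,4]$ we may take $h=v$. By Jensen's
inequality,
\[
\int wv\le\ln\int(u+p)v=\ln(2p),
\]
which proves \eqref{eq:G3}.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:aronson}]
Let $\eta(t)=\min\{t-1,\,1,\,4-t\}$ on $[1,4]$, so that
$\int_1^22\eta\,dt=\int_3^42\eta\,dt=1$. Integration by parts, \eqref{eq:G2}
and \eqref{eq:G3} give
\[
\int_1^4\eta^2G'\,dt=\int_3^42\eta G\,dt-\int_1^22\eta G\,dt
\le\ln(2p)+C+C\int_1^4\eta D\,dt.
\]
Insert \eqref{eq:G1} on the left, use $\eta^2\le\eta$, and complete the square:
\[
\ln(2p)+C\ge\int_1^4\Big[\lambda(\eta D)^2-(C+|x-\xi|)\,\eta D\Big]dt
\ge-\frac{3\,(C+|x-\xi|)^2}{4\lambda}.
\]
Hence $p\ge C^{-1}e^{-C|x-\xi|^2}$. This completes the proof of
Theorem \ref{thm:main}.
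\end{proof}

\section{Weak solutions for measurable coefficients}

Since $M$ does not depend on the smoothness of $A$, the estimate passes to
measurable coefficients by compactness, as in \cite[Section 5]{QX}. We give the
details for completeness, starting with the equicontinuity of the regular
kernels. The proof is a form of Nash's overlap argument.

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Take $\tau=0$ and $u(x,t)=\varGamma(x,t;\xi,0)$. For $T>0$ and
$\kappa\in(0,1)$, let $N$ be the supremum of
\[
Q=t^{(n+\kappa)/2}\,\frac{|u(x,t)-u(x',t)|}{r^\kappa},\qquad r=|x-x'|,
\]
over $0<t\le T$ and $x\ne x'$. It is finite by \eqref{eq:qual}. If
$r^2\ge\kappa t$, then $Q\le M\kappa^{-\kappa/2}\le2M$.

If $r^2<\kappa t$, put $s=t-r^2$ and
$h=\varGamma(x,t;\cdot,s)-\varGamma(x',t;\cdot,s)$. By \eqref{eq:aronson}, both
densities are at least $C^{-1}r^{-n}$ on $B(x,r)$, and
$\int|y-x|\,|h(y)|\,dy\le Cr$. So $h_+$ and $h_-$ have a common mass
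$\beta\le1-\theta$, where $\theta>0$ depends only on $n$ and $M$. If $\beta=0$
then $Q=0$. Otherwise, by \eqref{eq:CK} and Jensen's inequality,
\begin{align*}
|u(x,t)-u(x',t)|
&=\beta\,\Big|\iint\big(u(y,s)-u(y',s)\big)
\frac{h_+(y)h_-(y')}{\beta^2}\,dy\,dy'\Big|\\
&\le\beta Ns^{-(n+\kappa)/2}\,(Cr/\beta)^\kappa.
\end{align*}
Thus $Q\le qN$ with
$q=(1-\kappa)^{-(n+\kappa)/2}(1-\theta)^{1-\kappa}C^\kappa$. Fix $\kappa$ so
small that $q<1$. Then $N\le\max\{2M,qN\}$, so $N\le2M$ for every $T$. This is
the estimate in $x$. The estimate in $t$ follows from it and the upper bound,
because
\[
u(x,t')-u(x,t)=\int\varGamma(x,t';y,t)\big(u(y,t)-u(x,t)\big)\,dy.\qedhere
\]
\end{proof}

Now let $A$ be Borel measurable and satisfy \eqref{eq:hyp}. Subtracting from
$b(\cdot,t)$ its mean over $B(0,1)$ does not change the equation. After this
normalization, $A\in L^2_{\rm loc}(\R^n\times[0,\infty))$ by the
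John--Nirenberg inequality. A \emph{weak solution} with initial value $f\in L^2$
at time $\tau$ is a function $u$ which belongs to
$L^\infty(\tau,T;L^2)\cap L^2(\tau,T;H^1)$ for all finite $T>\tau$ and satisfies
\begin{equation}\label{eq:weak}
\int_\tau^\infty\!\!\int\big(u\,\partial_t\varphi
-\langle\nabla\varphi,A\nabla u\rangle\big)\,dx\,dt
+\int f\,\varphi(\cdot,\tau)\,dx=0
\end{equation}
for all $\varphi\in C_0^\infty(\R^n\times[\tau,\infty))$.

\begin{theorem}
Let $A$ be Borel measurable and satisfy \eqref{eq:hyp}. There is a unique
continuous function $\varGamma(x,t;\xi,\tau)$, $0\le\tau<t$, with the following
properties.

1) It is a probability density in $x$ and in $\xi$, and satisfies \eqref{eq:CK}.

2) It satisfies \eqref{eq:aronson}, with $M$ depending only on $n$, $\lambda$
and $\|b\|_{L^\infty(\BMO)}$.

3) For $f\in L^2$, the function $u(x,t)=\int\varGamma(x,t;\xi,\tau)f(\xi)\,d\xi$
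is the unique weak solution with initial value $f$ at time $\tau$, and it belongs
to $C([\tau,\infty);L^2)$.
\end{theorem}

\begin{proof}
Truncate each entry of $b$ at the levels $\pm m$. This preserves skew-symmetry
and at most doubles the BMO norm. Extend the coefficients evenly in $t$ and
mollify in $(x,t)$, which preserves the bounds \eqref{eq:hyp} by convexity. In
this way we obtain regular matrices $A_m\to A$ in $L^2_{\rm loc}$, whose kernels
$\varGamma_m$ satisfy Theorems \ref{thm:main} and \ref{thm:holder} with common
constants. By the Arzel\`a--Ascoli theorem a subsequence converges locally
uniformly to a continuous $\varGamma$. This limit satisfies 2), and it satisfies
1) by dominated convergence.

The functions $u_m(x,t)=\int\varGamma_m(x,t;\xi,\tau)f(\xi)\,d\xi$ converge to
$u$ pointwise. They satisfy \eqref{eq:weak} with $A_m$ in place of $A$, and
\[
\|u_m(\cdot,t)\|_2^2+2\lambda\int_\tau^t\|\nabla u_m\|_2^2\,ds\le\|f\|_2^2.
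\]
(Both facts follow by integration by parts for $f\in C_0^\infty$, and by density
in general.) Hence $u\in L^\infty(\tau,\infty;L^2)$ and $u_m\to u$ weakly in
$L^2(\tau,T;H^1)$. Since $A_m^\top\nabla\varphi\to A^\top\nabla\varphi$ in
$L^2$, the limit $u$ is a weak solution.

For uniqueness and continuity in $L^2$ we argue as in \cite{QX}. Here, and only
here, we use the div-curl theorem \cite{CLMS} with $\mathcal H^1$--BMO duality
\cite{FeS}. They give, for skew-symmetric $b$,
\[
\Big|\int\langle\nabla\varphi,b\nabla g\rangle\Big|
\le C\|b\|_{\BMO}\|\nabla\varphi\|_2\|\nabla g\|_2,
\qquad\varphi\in C_0^\infty,\ g\in H^1.
\]
So this form extends to a bounded skew-symmetric form on $H^1$, and every weak
solution $u$ has $\partial_tu\in L^2(\tau,T;H^{-1})$. By the Lions--Magenes
lemma \cite[Chapter III, Lemma 1.2]{Te}, $u\in C([\tau,T];L^2)$ and
\[
\frac{d}{dt}\|u\|_2^2=2\langle\partial_tu,u\rangle_{H^{-1},H^1}
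=-2\int\langle\nabla u,a\nabla u\rangle\le0.
\]
Moreover $u(\cdot,\tau)=f$ by \eqref{eq:weak}. Applied to the difference of two
solutions, this shows that weak solutions are unique. Property 3) then
determines the continuous kernel $\varGamma$.
\end{proof}

\end{document}
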